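\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Qone}{Q1}
\newtheorem*{Qtwo}{Q2}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\tf}{\tilde f}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\lf}{\mathrm{lf}}

\title{Dranishnikov's question on cohomological macroscopic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge4$ we build a closed $n$--manifold whose universal cover has macroscopic dimension $n$, but has cohomological macroscopic dimension at most $\lceil n/2\rceil$ for all coefficient groups. The compact subsets of this cover have uniformly bounded Urysohn $(n-1)$--width. The fundamental group $\pi$ has a finite classifying space, and $H_n^{\lf}(E\pi)$ contains $\Z_{2^\infty}$. This answers two questions of Dranishnikov.
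\end{abstract}

\maketitle

\section{Introduction}

Macroscopic dimension goes back to Gromov \cite{G}. Its cohomological counterpart is taken from Dranishnikov \cite[Definition 2.5]{D3}.

\begin{defn}
Let $V$ be a proper metric space. Write $\dim_\varepsilon V\le k$ if some proper continuous map from $V$ to a $k$--dimensional simplicial complex has all fibers of diameter at most $\varepsilon$. The \emph{macroscopic dimension} $\dim_{\mc}V$ is the least $k$ for which this holds with some finite $\varepsilon$.
\end{defn}

\begin{defn}
Embed $V$ isometrically in $L^\infty(V)$ by the Kuratowski map. For $A\subset V$ let $A_b$ be the open $b$--neighborhood of $A$ in $L^\infty(V)$. Given an abelian group $G$, call a class in $H^*(A;G)$ \emph{$b$--large} if it is restricted from $A_b$. The \emph{cohomological macroscopic dimension} $\dim^G_{\mc}V$ is the largest $j$ with the following property: for every $b$ there are a compact pair $(Y,A)$ in $V$ and a $b$--large class in $H^{j-1}(A;G)$ that does not extend over $Y$.
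\end{defn}

One always has $\dim_{\mc}^GV\le\dim_{\mc}V$ \cite[Proposition 2.6]{D3}. For compacta of finite dimension, Alexandroff's theorem identifies covering dimension with integral cohomological dimension. Dranishnikov asks about the large scale analogue \cite[Question 2.7 and Remark 2.8]{D3}.

\begin{Qone}
Let $\tM$ be the universal cover of a closed $n$--manifold. Can $\dim^{\Z}_{\mc}\tM$ be smaller than $\dim_{\mc}\tM$? Can this happen when $\dim_{\mc}\tM=n$?
\end{Qone}

In the same remark he connects the second part of Q1 with the following problem, which he lists as open.

\begin{Qtwo}
Let $\pi$ be a group with a finite classifying space. Can the locally finite homology group $H_n^{\lf}(E\pi)$ contain the divisible torsion group $\Z_{p^\infty}$?
\end{Qtwo}

The closest earlier result is due to Marcinkowski \cite{Ma}. He used Davis complexes and surgery to produce rationally inessential $n$--manifolds with $\dim_{\mc}\tM=n$. Their fundamental classes define nonzero elements of finite order in $H^{\lf}_n(E\pi)$. Such an element evaluates to zero on integral cocycles with compact support. It survives modulo $k$, however, unless it is divisible by $k$. To escape all coefficient groups at once, we look for a divisible element.

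We answer Q1 and Q2 affirmatively. For every $n\ge4$ a single manifold satisfies $\dim_{\mc}\tM=n$ and $\dim_{\mc}^G\tM\le\lceil n/2\rceil$ for all $G$. It also shows that the macroscopic dimension of a universal cover cannot be read off from its compact subsets, and that the square of a manifold of maximal macroscopic dimension need not have maximal macroscopic dimension.

Throughout, universal covers carry the lifted metrics, and homology is integral unless coefficients are shown.

\subsection*{Phantom classes, largeness and surgery}

Let $X$ be a locally finite cell complex. The groups $H_*^{\lf}(X)$ are computed from cellular chains with arbitrary, possibly infinite, support.

\begin{defn}
A class $\zeta\in H_n^{\lf}(X)$, represented by a cycle $z$, is \emph{phantom} if for every finite subcomplex $D\subset X$ there is an integral $(n+1)$--chain $W$ such that $z-\partial W$ has coefficient zero on each cell of $D$.
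\end{defn}

\begin{rem}\label{rem:ph}
The condition does not depend on $z$. The chain $W$ can be taken finite, by discarding its cells that miss $D$. A phantom class has zero image in $H_n(X,X\setminus R)$ for every compact set $R$: take for $D$ a finite subcomplex containing all cells that meet $R$.
\end{rem}

We rely on two known theorems.

\begin{thm}[Dranishnikov \cite{D2}; see also {\cite[Theorem 2.2]{D3}}]\label{th:D}
Let $M$ be a closed oriented $n$--manifold, let $B$ be a finite aspherical complex with universal cover $X$, and let $f\colon M\to B$ induce an isomorphism of fundamental groups. Let $\tf\colon\tM\to X$ be a lift of $f$. Then $\dim_{\mc}\tM=n$ if and only if $\tf_*[\tM]\ne0$ in $H_n^{\lf}(X)$.
\end{thm}

\begin{thm}[Wall {\cite[Theorem 1.2]{W}}]\label{th:W}
Let $E$ be a closed stably framed $n$--manifold, let $B$ be a finite connected complex, and let $2m\le n$. Every map $E\to B$ is framed bordant to an $m$--connected map $M\to B$.
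\end{thm}

\section{The construction of the complex}\label{sec2}

We combine two familiar devices. One is the cube complex of a right-angled Coxeter group \cite{Da}. Nerves that carry torsion were used in it by Bestvina and Mess \cite{BM}, Dranishnikov \cite{D1} and Marcinkowski \cite{Ma}. The other is the mapping telescope of a map of degree $q$, which is behind the Steenrod homology of the solenoid \cite{Mi}.

Fix an integer $q\ge2$, and take the mapping cylinder of the $q$--fold covering $S^1\to S^1$. Triangulate it so that its two end circles are subcomplexes. After subdividing edges, we may assume that these circles have equally many edges. Let $L$ be the barycentric subdivision, $L_0\subset L$ the source circle and $L_1\subset L$ the target circle. Then $L$ is a flag complex, and $L_0,L_1$ are disjoint full subcomplexes with equally many edges.

Call an edge of $L$ \emph{regular} if it lies in neither circle. A regular edge lies in two triangles, an edge of $L_0$ in one, and an edge of $L_1$ in $q$. Any two triangles are joined by a sequence of triangles in which neighbors share a regular edge. Orient the triangles coherently across the regular edges, and let $\lambda$ be their sum. Then
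\[
\partial\lambda=\lambda_0-q\lambda_1,
\]
where $\lambda_i$ is a fundamental cycle of $L_i$.

Let $I$ be the vertex set of $L$. Define $P\subset[-1,1]^I$ to be the union of the cubes
\[
[-1,1]^\sigma\times\{\epsilon\},\qquad \epsilon\in\{\pm1\}^{I\setminus\sigma},
\]
where $\sigma$ is a simplex of $L$ or is empty. We call $\sigma$ the \emph{type} of the cube. The complex $P$ is connected, and the link of each of its vertices is $L$.

If $\sigma$ is oriented, orient a cube of type $\sigma$ by the corresponding order of coordinates, multiplied by the sign $\prod_{v\notin\sigma}\epsilon_v$. With this convention, the incidence number of a cube and one of its faces equals the incidence number of their types. For a chain $\mu$ in $L$, let $\mu^\square$ be the chain in $P$ obtained by replacing each simplex with the sum of all cubes of that type. We get
\[
\partial\lambda^\square=\lambda_0^\square-q\lambda_1^\square .
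\]

Let $S_i\subset P$ consist of the cubes whose type lies in $L_i$ or is empty. It is a closed surface, possibly disconnected, with fundamental cycle $\lambda_i^\square$. Choose an isomorphism $L_0\to L_1$ taking $\lambda_0$ to $\lambda_1$. Interchanging the corresponding coordinates of $[-1,1]^I$ gives an isomorphism $\theta\colon S_0\to S_1$ that takes $\lambda_0^\square$ to $\lambda_1^\square$. Now put
\[
B_0=P\cup\bigl([0,1]\times S_0\bigr),\qquad (0,x)\sim x,\quad (1,x)\sim\theta(x).
\]
The $3$--cells $[0,1]\times s$, with $s$ a square of $S_0$, will be called \emph{prisms}. Let $X_0$ be the universal cover of $B_0$. Cells of $X_0$ inherit their types and orientations from $B_0$. We record three properties.

\begin{enumerate}
\item[(A)] $B_0$ is a finite nonpositively curved cube complex of dimension $3$. Indeed, each vertex link is $L$ with one cone attached along $L_0$ and another along $L_1$. This is a flag complex, because $L_0$ and $L_1$ are full in $L$. By Gromov's link condition \cite[Chapter II.5]{BH}, $X_0$ is CAT(0). In particular $B_0$ is aspherical.

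\item[(B)] The map $B_0\to\R/\Z$ that sends $P$ to $0$ and $(t,x)$ to $t$ lifts to a \emph{height} function $h\colon X_0\to\R$. The preimage of $P$ is $h^{-1}(\Z)$.

\item[(C)] Let $F_k$ be the part of the lift of $\lambda_1^\square$ at height $k$. Let $C_k$ be the part of the lift of $\lambda^\square$ at height $k$, plus all prisms between heights $k$ and $k+1$. The terms coming from $\lambda_0^\square$ cancel in $\partial C_k$, so
\[
\partial C_k=F_{k+1}-qF_k .
\]
Hence, for any sequence of numbers $(r_k)_{k\in\Z}$,
\begin{equation}\label{eq:tel}
\partial\sum_k r_kC_k=\sum_k(r_{k-1}-qr_k)F_k .
\end{equation}
\end{enumerate}

The next lemma says that every filling of a cycle $\sum z_kF_k$ obeys the same recursion.

\begin{lem}\label{lem:rigid}
Let $W$ be an integral $3$--chain in $X_0$ with $\partial W=\sum_kz_kF_k$. Then there are integers $w_0,w_1,w_2,\dots$ such that $w_{k-1}-qw_k=z_k$ for all $k\ge1$.
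\end{lem}

\begin{proof}
Let $Y$ be a component of $h^{-1}(k)$, where $k\in\Z$. It is a connected cover of $P$. We claim that all $3$--cubes of $Y$ have the same coefficient $w(Y)$ in $W$.

A square of regular type is a face of exactly two $3$--cells. Their incidence numbers are opposite, and the square does not occur in $\partial W$. So these two cells have equal coefficients. The triangles of $L$ are connected through regular edges, so all $3$--cubes at a given vertex of $Y$ have equal coefficients. Every edge of $Y$ lies in a $3$--cube of $Y$, and $Y$ is connected. The claim follows.

Choose a square $s\subset Y$ whose type is an edge of $L_0$. It is a face of one $3$--cube of $Y$, with incidence $1$, and of one prism, with incidence $-1$. It does not occur in $\partial W$. So this prism has coefficient $w(Y)$.

The top face $s'$ of the prism lies in a component $Y'$ of $h^{-1}(k+1)$, and its type is an edge of $L_1$. The $3$--cells containing $s'$ are the prism and $q$ cubes of $Y'$. The coefficient of $s'$ in $\partial W$ is therefore
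\[
z_{k+1}=w(Y)-q\,w(Y').
\]
Start with any component $Y_0$ at height $0$, put $Y_{k+1}=Y_k'$, and let $w_k=w(Y_k)$.
\end{proof}

Let $T_q\subset\Q/\Z$ be the subgroup of elements whose order is prime to $q$. It is the direct sum of the groups $\Z_{p^\infty}$ over the primes $p$ not dividing $q$, and multiplication by $q$ is an automorphism of it.

\begin{thm}\label{th:group}
There is a monomorphism $\Phi\colon T_q\to H_2^{\lf}(X_0)$ whose image consists of phantom classes. For $q=3$, the class $\Phi(1/2)$ is represented by the lift $\sum_kF_k$ of the surface $S_1$.
\end{thm}

\begin{proof}
Given $a\in T_q$, choose for each $k\in\Z$ a rational number $r_k$ that represents $q^{-k}a$. The numbers $z_k=r_{k-1}-qr_k$ are integers. Define $\Phi(a)$ as the class of the cycle $z=\sum z_kF_k$. By \eqref{eq:tel}, another choice of the $r_k$ changes $z$ by the boundary of an integral chain. So $\Phi$ is well defined, and it is clearly additive.

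Suppose that $\Phi(a)=0$, and let $\ell$ be the order of $a$. Lemma \ref{lem:rigid} gives integers $w_k$ with
\[
r_{k-1}-w_{k-1}=q(r_k-w_k),\qquad k\ge1 .
\]
All the numbers $\ell(r_k-w_k)$ are integers. Hence $\ell(r_0-w_0)$ is divisible by every power of $q$, and so it is zero. Thus $r_0\in\Z$ and $a=0$.

To see that $\Phi(a)$ is phantom, fix an integer $N$. Put $w_N=0$, and define integers $w_k$ for $k<N$ by the descending recursion $w_{k-1}=qw_k+z_k$. By \eqref{eq:tel},
\[
z-\partial\sum_{k\le N}w_kC_k=\sum_{k>N}z_kF_k .
\]
The right side misses any given finite subcomplex once $N$ is large.

Finally, for $q=3$ and $a=1/2$ we may take $r_k=-1/2$ for all $k$. Then all $z_k$ equal $1$.
\end{proof}

For $n\ge2$ let $B=B_0\times T^{n-2}$, where $T^{n-2}$ is the torus with its standard cubulation. This is again a finite nonpositively curved cube complex, and its universal cover is $X=X_0\times\R^{n-2}$.

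\begin{cor}\label{cor:group}
The formula $\Psi(a)=\Phi(a)\times[\R^{n-2}]$ defines a monomorphism $T_q\to H_n^{\lf}(X)$ whose image consists of phantom classes. In particular, Q2 has a positive answer for every prime $p$ and every $n\ge2$.
\end{cor}

\begin{proof}
Suppose that $z\times[\R^{n-2}]=\partial W$. Fix a top-dimensional cube $t$ of $\R^{n-2}$. The coefficients of $W$ on the cells $e\times t$ define a $3$--chain in $X_0$ with boundary $z$. So $\Psi$ is injective. Multiplying the chains from the last proof by $[\R^{n-2}]$ shows that $\Psi(a)$ is phantom. For the last statement, choose $q$ prime to $p$.
\end{proof}

\section{The main theorem}

In the next two lemmas, $B$ is any finite connected nonpositively curved cube complex, and $X$ is its universal cover. Further, $M$ is a closed connected oriented triangulated manifold of dimension $n\ge4$, and $f\colon M\to B$ is a cellular map that induces an isomorphism of fundamental groups. Its lift $\tf\colon\tM\to X$ is a proper quasi-isometry. We put
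\[
\zeta=\tf_*[\tM]\in H_n^{\lf}(X).
\]
The word \emph{bounded} always refers to a bound that depends only on these data. We write $O_r(R)$ for the open $r$--neighborhood of a set $R\subset X$.

The first lemma is a local form of the obstruction argument behind Theorem \ref{th:D}.

\begin{lem}\label{lem:width}
If $\zeta$ is phantom, then there is $\varepsilon<\infty$ such that $\dim_\varepsilon K\le n-1$ for every compact set $K\subset\tM$.
\end{lem}

\begin{proof}
Orient the $n$--simplices $\sigma$ of $\tM$ coherently, so that $\zeta$ is represented by $z=\sum_\sigma\tf_\#\sigma$. Let $K'$ be the union of the $n$--simplices that meet $K$. Take a finite subcomplex $D\subset X$ containing a large neighborhood of $\tf(K')$. Take a finite chain $W$ such that $z-\partial W$ vanishes on $D$. None of the bounds below depends on $K$, $D$ or $W$.

Assign each cube of $W$ to an $n$--simplex whose image is at bounded distance from it. This gives a decomposition $W=\sum_\sigma W_\sigma$. The $n$--chain
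\[
o(\sigma)=\tf_\#\sigma-\partial W_\sigma
\]
is supported at bounded distance from $\tf(\sigma)$. So we may assume that $D$ contains the support of $o(\sigma)$ for all $\sigma\subset K'$.

For an $n$--cube $e$ of $D$, let $o_e(\sigma)$ be the coefficient of $e$ in $o(\sigma)$. The cochain $o_e$ is supported in a ball of $\tM$ of bounded radius, and its values add up to zero. Any two $n$--simplices in this ball are joined by a sequence of adjacent $n$--simplices of bounded length. Hence $o_e=\delta d_e$, where the $(n-1)$--cochain $d_e$ is supported on simplices whose images are at bounded distance from $e$. For an $(n-1)$--simplex $\rho$ put
\[
d(\rho)=\sum_{e\subset D}d_e(\rho)\,e .
\]
This chain is supported in $O_c(\tf(\rho))$ for a bounded $c$. For $\sigma\subset K'$ we have $o(\sigma)=d(\partial\sigma)$, and therefore
\begin{equation}\label{eq:obs}
\tf_\#(\partial\sigma)-\partial d(\partial\sigma)=0 .
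\end{equation}

For each simplex $\rho$ of $\tM$, let $Q(\rho)$ be the smallest convex subcomplex of $X$ that contains $O_c(\tf(\rho))$. It is finite and contractible. There are finitely many orbits of simplices, so $Q(\rho)$ has bounded diameter. Also $Q(\rho)\subset Q(\sigma)$ when $\rho$ is a face of $\sigma$. The skeleton $Q(\rho)^{(n-1)}$ is $(n-2)$--connected. By the Hurewicz theorem, its homotopy group $\pi_{n-1}$ is its group of cellular $(n-1)$--cycles.

We now define $g\colon K'\to X^{(n-1)}$. On the $(n-2)$--skeleton let $g=\tf$. On an $(n-1)$--simplex $\rho$, change $\tf$ in the interior by adding a sphere in $Q(\rho)^{(n-1)}$ that represents $-\partial d(\rho)$. By \eqref{eq:obs}, for every $n$--simplex $\sigma\subset K'$ the map $g|_{\partial\sigma}$ is null-homotopic in $Q(\sigma)^{(n-1)}$. Extend $g$ over $\sigma$ inside this complex.

The map $g$ is at bounded distance from the quasi-isometry $\tf$. So its fibers have bounded diameter.
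\end{proof}

\begin{lem}\label{lem:coh}
Suppose that $\zeta$ is phantom and that $f$ is $m$--connected, where $m\ge2$. Then $\dim_{\mc}^G\tM\le n-m$ for every abelian group $G$.
\end{lem}

\begin{proof}
We find $b$ such that, for every $j>n-m$ and every compact $A\subset\tM$, each $b$--large class in $H^{j-1}(A;G)$ extends over all of $\tM$. All groups in this proof have coefficients in $G$, except those containing fundamental classes.

\emph{Step 1.} There is a constant $c\ge1$ with the following property. Let $R\subset X$ be compact, let $i\le m-1$, and let $y\in H_i(\tf^{-1}O_1(R))$. If $\tf_*y=0$ in $H_i(O_1(R))$, then $y$ becomes zero in $\tf^{-1}O_c(R)$.

Indeed, since $f$ is $m$--connected, there is a map $s\colon B^{(m)}\to M$ such that $fs$ is homotopic to the inclusion. For the same reason, $sf|_{M^{(m-1)}}$ is homotopic to the inclusion. Lift the latter homotopy. We obtain a lift $\tilde s\colon X^{(m)}\to\tM$ and a homotopy with bounded tracks from the inclusion of $\tM^{(m-1)}$ to $\tilde s\tf$. Since $\tf(\tM^{(0)})$ is coarsely dense in $X$, it follows that $\tf\tilde s$ moves points a bounded distance.

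Push $y$ a bounded distance to a simplicial $i$--cycle $y'$. The cellular cycle $\tf_\#y'$ bounds a cellular $(i+1)$--chain at bounded distance from $R$, and this chain lies in $X^{(m)}$. Its image under $\tilde s$, together with the track of $y'$ under the homotopy, is a chain with boundary $y'$. The image under $\tf$ of this last chain stays at bounded distance from $R$. This proves the claim.

\emph{Step 2.} For each vertex $v$ of $X$ choose a point of $\tM$ whose image is at bounded distance from $v$. Extend this assignment multilinearly over the cubes to a continuous map $g\colon X\to L^\infty(\tM)$. For $x\in X$ and $u\in\tM$, the norm $\|g(x)-u\|$ is bounded in terms of the distance from $x$ to $\tf(u)$.

Let $A\subset\tM$ be compact, and let $U$ be its closed $1$--neighborhood in $\tM$. Let $N$ be the union of the cubes of $X$ that meet $O_{c+1}(\tf(U))$. There is a constant $b$, independent of $A$, such that $A_b$ contains $g(N)$ and all the segments from $u$ to $g\tf(u)$ with $u\in U$. Hence every $\beta\in H^{j-1}(A_b)$ satisfies
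\[
\beta|_U=(\tf|_U)^*\gamma,\qquad\text{where }\gamma=g^*\beta\in H^{j-1}(N).
\]
It remains to show that the coboundary of $\beta|_U$ in $H^j(\tM,U)$ vanishes.

\emph{Step 3.} Let $N'$ be the union of the cubes disjoint from $N$, and let $R$ be the closure of $X\setminus(N\cup N')$. The set $R$ is compact, and $O_c(R)$ is disjoint from $\tf(U)$. Extend $\gamma$ by zero on $N'$, take its coboundary in $H^j(X,N\cup N')$, and restrict the result to a class
\[
\omega\in H^j(X,X\setminus R).
\]
By naturality, the image of $\tf^*\omega$ in $H^j(\tM,U)$ is the coboundary of $\beta|_U$.

Using excision, form the cap product
\[
y=\tf^*\omega\frown[\tM]\in H_{n-j}\bigl(\tf^{-1}O_1(R)\bigr).
\]
Then $\tf_*y=\omega\frown\zeta_R$ in $H_{n-j}(O_1(R))$, where $\zeta_R$ is the image of $\zeta$ in $H_n(X,X\setminus R;\Z)$. By Remark \ref{rem:ph}, $\zeta_R=0$. Since $n-j\le m-1$, Step 1 shows that $y$ becomes zero in $\tM\setminus U$.

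The class $\tf^*\omega$ defines an element of $H^j_c(\tM\setminus U)$, and Poincar\'e duality takes this element to the image of $y$ in $H_{n-j}(\tM\setminus U)$. So the element is zero, and so is its image in $H^j(\tM,U)$. Therefore $\beta|_U$ extends over $\tM$.
\end{proof}

\begin{main}
For every $n\ge4$ there is a closed connected oriented smooth $n$--manifold $M$, whose fundamental group has a finite classifying space, such that:
\begin{enumerate}
\item $\dim_{\mc}\tM=n$;
\item $\dim_{\mc}^G\tM\le\lceil n/2\rceil$ for every abelian group $G$;
\item for some $\varepsilon<\infty$, every compact set $K\subset\tM$ has $\dim_\varepsilon K\le n-1$;
\item $\dim_{\mc}(\tM\times\tM)<2n$.
\end{enumerate}
\end{main}

\begin{proof}
Take the complex $B=B_0\times T^{n-2}$ of Section \ref{sec2} with $q=3$. It contains the closed oriented $n$--manifold $E=S_1\times T^{n-2}$. This manifold has a stable framing compatible with its orientation. Put $m=\lfloor n/2\rfloor\ge2$. Theorem \ref{th:W}, applied to the inclusion $E\to B$, gives an $m$--connected map $f\colon M\to B$ with $f_*[M]=[E]$. We triangulate $M$ and make $f$ cellular. Since $m\ge2$, the manifold $M$ is connected and $f$ induces an isomorphism of fundamental groups.

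Lifting chains from $B$ to $X$ is a chain map, so $\zeta=\tf_*[\tM]$ is represented by the lift of $E$. By Theorem \ref{th:group},
\[
\zeta=\Psi(1/2).
\]
By Corollary \ref{cor:group}, this class is nonzero and phantom. Now (1) follows from Theorem \ref{th:D}, (2) from Lemma \ref{lem:coh}, and (3) from Lemma \ref{lem:width}.

For (4), note that $2\zeta=0$ and $\zeta=2\Psi(1/4)$. In $H^{\lf}_{2n}(X\times X)$ we therefore have
\[
(\tf\times\tf)_*[\tM\times\tM]=\zeta\times\zeta=(2\zeta)\times\Psi(1/4)=0 .
\]
It remains to apply Theorem \ref{th:D} to $f\times f$.
\end{proof}

\begin{rem}
Below the top dimension, a gap can also come from a homotopy obstruction. Bolotov \cite{Bo} constructed a closed orientable $4$--manifold with $B\pi=S^1\vee T^3$ and proved that its universal cover has macroscopic dimension $3$. Here $\zeta=0$, because $\dim B\pi=3$. So Lemma \ref{lem:coh} with $m=2$ shows that this cover has $\dim^G_{\mc}\le2$ for all $G$.
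\end{rem}

\begin{rem}
By Milnor's exact sequence \cite{Mi}, the phantom classes of Theorem \ref{th:group} lie in
\[
{\varprojlim}^1H_3(X_0,X_0\setminus K)\cong{\varprojlim}^1H_2(X_0\setminus K),
\]
where $K$ runs over a compact exhaustion of $X_0$. Thus the second homology at infinity of the group $\pi_1(B_0)$ fails the Mittag-Leffler condition.
\end{rem}

We do not know whether the bound $\lceil n/2\rceil$ can be lowered by another choice of $M$.

\medskip
\noindent\textbf{Question.} Are there closed $n$--manifolds, with $n$ arbitrarily large, such that $\dim_{\mc}\tM=n$ and $\dim^G_{\mc}\tM\le2$ for all $G$?

\end{document}
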